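# Closed-Form Non-Gaussianity and the Breakdown of Correlation-Function Perturbativity in mLQC-I: The Hybrid Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the bispectrum and the next-order power spectrum produced by the contracting phase of modified loop quantum cosmology I (mLQC-I) in the hybrid approach. The expansion parameter is $\varepsilon=(V_0/\rho_c)^{1/2}$, where $V_0$ is the pre-bounce inflaton potential and $\rho_c$ is the bounce density. We prove that the in-in integral converges in the infinite past, although the cubic couplings diverge there, and we obtain it in closed form for every triangle shape with a controlled remainder. Its amplitude is $g\propto V_0^{-3/2}$, about $10^8$ for the background studied in the literature. We then evaluate the terms omitted from the nonlinear-conversion diagnostic $\Xi$. Two cubic vertices change the power spectrum by the relative amount $4n_k\sin^2\theta_k$, where $n_k\propto g^2$ is explicit and $\theta_k$ is the phase of the linear mode. The phase average $2n_k$ is the same for every quartic Hamiltonian. On the momentum window where $\Xi\simeq3.45\times10^{-4}$ was reported for the remote de Sitter state, this average exceeds $10^{14}$ at leading order. A Cauchy–Schwarz inequality confirms the breakdown from the published numbers alone. A different regularization of the cubic coefficients keeps the pre-bounce amplitude bounded without changing the linear theory.

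## I. INTRODUCTION

In loop quantum cosmology (LQC) the universe bounces at Planckian density, so primordial perturbations can be followed back into a contracting phase [1]. They are usually treated in the dressed-metric [2] or hybrid [3] approach. The background depends on how the Hamiltonian constraint is regularized. In the model mLQC-I [4–6], the contracting branch tends to de Sitter spacetime with a Planckian Hubble rate. Its linear hybrid theory was developed in Refs. [7–10], and the de Sitter phase offers a natural initial state.

Linear predictions are meaningful only if the next order is small. For standard LQC, Agullo, Bolliet and Sreenath (ABS) tested this through the correction that the nonlinear conversion from the inflaton perturbation to the curvature perturbation $\mathcal R$ induces in the power spectrum [11]. Its relative size is

$$\Xi(k)=|\delta_B(k)+\delta_W(k)|,\tag{1.1}$$

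where $\delta_B$ is linear in the tree-level bispectrum and $\delta_W$ is a Gaussian contraction.

Pan, Saeed and Wang (PSW) constructed the cubic hybrid Hamiltonian of mLQC-I and evaluated this diagnostic numerically [12]. For the remote de Sitter state they found $f_{\rm NL}\sim10^{10}$–$10^{11}$ together with $\Xi<0.1$, at sampled momenta and on finite windows. They left open the infinite-past limit, the dependence on the window, and the terms of the same order that contain two cubic vertices or a quartic one.

The closest subsequent work is that of Saeed, Pan and Wang [13]. They identified a large pre-bounce enhancement of the cubic coefficients and showed that it survives in the ultraviolet kernel for nondegenerate triangles. Their tests concern the Hamiltonian and selected scattering contributions. They leave open whether the omitted quartic sectors cancel the enhancement.

The purpose of this paper is to compute the effect of that enhancement on correlation functions, and so to decide the perturbativity question for the remote state. We obtain four results.

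1. For a fixed free state, the in-in integral converges absolutely as the initial time tends to $-\infty$. Its leading value is the closed form (3.2).
2. The omitted two-vertex correction is Eq. (4.4). Its phase average is independent of the quartic Hamiltonian. The part produced before the bounce has the window-independent limit (4.8).
3. A perturbative state must satisfy $|\delta_B|\lesssim2\sqrt{\delta_W}$, which is far stronger than $\Xi\ll1$. The remote-state values of Ref. [12] violate this condition.
4. Another regularization of the cubic coefficients, with the same classical limit, removes the enhancement.

Two of our tools are known. The positivity of the second-order occupation number underlies perturbative calculations of momentum-space entanglement and the associated unitarity bounds [14,15]. Cauchy–Schwarz inequalities for primordial correlators appear in Refs. [16–18].

Section II collects the effective equations, and Sec. III derives the cubic amplitude. Section IV treats the power spectrum, Sec. V treats the bispectrum, and Sec. VI concludes. Four appendices supply the supporting estimates. We use units $\hbar=G=1$ with unit speed of light, and $\kappa=8\pi$. The constants $c,C>0$, and those implied by $O(\cdot)$, are independent of $\varepsilon$. The notation $A\asymp B$ means $c\le A/B\le C$.

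## II. EFFECTIVE DYNAMICS IN THE HYBRID CANONICAL VARIABLES

### A. Background

We place the bounce at $t=0$, with $a=1$, $\phi=\phi_B$ and $\dot\phi>0$. Let $\gamma$ be the Barbero–Immirzi parameter, $\lambda^2$ the area gap, and $b$ the connection variable. In terms of $Y=(1+\gamma^2)\sin^2\lambda b$, the effective equations [6,12] are

$$\rho=4\rho_cY(1-Y),\qquad H=(1-2Y)h,\qquad \ddot\phi+3H\dot\phi+V_{,\phi}=0,\tag{2.1}$$

where $\rho=\dot\phi^2/2+V$ and

$$h=\frac{H_\Lambda}{\gamma}\sqrt{Y(1+\gamma^2-Y)},\qquad H_\Lambda=\frac1{\lambda(1+\gamma^2)},\qquad \rho_c=\frac{3}{4\kappa\gamma^2\lambda^2(1+\gamma^2)}.\tag{2.2}$$

The contracting branch is $1/2<Y<1$. On it, both $h$ and $|H|$ equal $H_\Lambda+O(\rho)$.

The hybrid rule $1/\Omega\to\Lambda_{\rm I}/\Omega_{\rm I}^2$ of Refs. [9,12] has $\Lambda_{\rm I}=\gamma a^3h$ and $\Omega_{\rm I}^2=\kappa\gamma^2a^6\rho/3$. It therefore replaces the classical $1/H$ and $\dot\phi/H$ by

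$$\sigma=\frac{3h}{\kappa\rho},\qquad s=\sigma\dot\phi .\tag{2.3}$$

Since $h$ stays Planckian while $\rho$ becomes small, $s$ can be very large before the bounce.

### B. Mode equation and cubic vertex

The Mukhanov–Sasaki field is $\hat\nu_{\mathbf k}=u_k\hat a_{\mathbf k}+u_k^*\hat a^\dagger_{-\mathbf k}$. With a prime denoting the derivative with respect to $\eta=\int_{-\infty}^t dt/a$, its modes obey

$$u_k''+(k^2+a^2M)u_k=0,\qquad M=\frac{\kappa\dot\phi^2}{6}\Big(19-\frac{9\dot\phi^2}{\rho}\Big)+V_{,\phi\phi}+2\kappa sV_{,\phi}-\frac{2\kappa}{3}V.\tag{2.4}$$

For a momentum triangle, let $d_{ij}=\mathbf k_i\cdot\mathbf k_j$, and let $\psi_i$ be the interior angle opposite $k_i$. We define

$$p_i=\dot u_i-hu_i,\qquad y_i=fu_i+\frac s6p_i,\qquad f=\frac{\dot\phi}2-\frac{\dot\phi^3}{4\rho}+\frac{\sigma V_{,\phi}}6 .\tag{2.5}$$

These are the variables $p_i,y_i$ of PSW divided by $a$. Their exact symmetrized vertex (Ref. [12], Sec. IV A) then reads

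$$\begin{aligned}\mathscr V={}&\Big[\mathcal A+\frac{\kappa s}{24a^2}\sum_ik_i^2\Big]u_1u_2u_3+\sum_{\rm cyc}\Big[\frac{\kappa s}{12}u_ip_jp_l-\frac{\kappa\dot\phi^3}{4\rho}p_iu_ju_l+\frac{\kappa^2s\dot\phi}{4}y_iu_ju_l\\&\quad-\frac{\kappa y_i}{2k_i^2}\big(d_{li}p_ju_l+d_{ji}p_lu_j\big)-\frac{3\kappa^2s}{4}\sin^2\!\psi_i\,u_iy_jy_l\Big],\end{aligned}\tag{2.6}$$

with

$$\mathcal A=\frac{3\kappa^2s\dot\phi^2}{16}\Big(\frac{\dot\phi^2}{\rho}-2\Big)+\frac{\kappa s}{4}V_{,\phi\phi}+\frac16V_{,\phi\phi\phi}.$$

For a state that is Gaussian at $t_i$, the bispectrum at $t_f$ is

$$B_\nu=2\,{\rm Im}\big[u_1u_2u_3(t_f)\,I\big],\qquad I=6\int_{t_i}^{t_f}\mathscr V^*\,dt .\tag{2.7}$$

### C. Small parameter and the contracting branch

Without a potential, the field would tend in the past to

$$\phi_0=\phi_B-\sqrt{\frac{2}{3\kappa}}\;{\rm arsinh}\frac{\sqrt{1+\gamma^2}}{\gamma}.\tag{2.8}$$

We assume $\phi_0\ne0$ and write

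$$V=V_0\,U(\phi),\qquad U(\phi_0)=1,\qquad \varepsilon=\sqrt{V_0/\rho_c}.$$

Here $U$ is smooth, $U(0)=0$, $U_{,\phi\phi}(0)>0$, and $\phi U_{,\phi}>0$ for $\phi\neq0$. This class contains the quadratic potential and the Starobinsky potential

$$V=\frac{3m_\star^2}{32\pi}\big(1-e^{-\sqrt{16\pi/3}\,\phi}\big)^2 .\tag{2.9}$$

We let $\varepsilon\to0$ at fixed $U$ and $\phi_B$, which is the limit of a light inflaton. We also introduce

$$a_e=\varepsilon^{-1/3},\qquad k_e=a_eH_\Lambda,\qquad \xi=a_e/a,\qquad x=k/k_e .\tag{2.10}$$

Let $t_e$ and $t_1$ be the pre-bounce times at which $\xi=1$ and $\xi=\varepsilon^{1/3}$, respectively. Appendix A shows that for $t_1\le t\le0$,

$$\dot\phi=\sqrt{2V_0}\,[\xi^3+O(\varepsilon)],\qquad \rho=V_0(1+\xi^6)[1+O(\varepsilon)].\tag{2.11}$$

Thus $t_e$ marks the equality of kinetic and potential energy. For $t\le t_1$ the field drifts to the minimum of the potential as we go into the past:

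$$0<|\phi|\le Ce^{-c\varepsilon^2(t_1-t)},\qquad |s|+|f|\le C/|\phi| .\tag{2.12}$$

In fact $|s|\asymp1/|\phi|$ as $t\to-\infty$, so the couplings diverge there.

To describe the modes, we fix any $L$ and take $k\le Lk_e$. Let $u$ be any solution of Eq. (2.4). Let $\bar u(\xi)$ solve $\partial_\xi^2\bar u+x^2\bar u=0$ with $\bar u(1)=u(t_e)$ and $\partial_\xi\bar u(1)=u'(t_e)/k_e$. We set

$$\tilde u=\bar u-\xi\,\partial_\xi\bar u,\qquad \|u\|=|u(t_e)|+|u'(t_e)|/k_e .$$

Appendix B proves that

$$|u|+|\dot u|\le C\|u\|\times\begin{cases}1+\xi,&t_1\le t\le0,\\ |\phi|^{14},&t\le t_1.\end{cases}\tag{2.13}$$

It also proves that on the central interval $\varepsilon^{1/3}\le\xi\le\varepsilon^{-1/6}$,

$$|u-\bar u|+|p+H_\Lambda\tilde u|\le C\varepsilon(1+\xi)^2\|u\| .\tag{2.14}$$

## III. CUBIC AMPLITUDE FROM THE INFINITE PAST

### A. Closed form

We define a coupling and a weight of unit integral on $(0,\infty)$,

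$$g=\frac{9\pi H_\Lambda^4}{128\kappa}\Big(\frac2{V_0}\Big)^{3/2}\asymp\varepsilon^{-3},\qquad w(\xi)=\frac{48}{\pi}\frac{\xi^8}{(1+\xi^6)^3}.\tag{3.1}$$

Let $r=k_{\max}/k_{\min}$ and $\Delta=\varepsilon+r\varepsilon^2|\ln\varepsilon|$. For any three solutions of Eq. (2.4) with $k_i\le Lk_e$, we shall show that

$$\int_{-\infty}^0dt\,\Big|6\mathscr V+g\,w(\xi)\,\dot\xi\sum_{\rm cyc}\sin^2\!\psi_i\,\bar u_i\tilde u_j\tilde u_l\Big|\le Cg\,\Delta\prod_i\|u_i\| .\tag{3.2}$$

In particular, $I$ converges absolutely as $t_i\to-\infty$ with the free state held fixed. Every start $t_i\le t_1$ gives the same leading value. Since $u_k^*$ is also a solution, Eq. (3.2) covers every assignment of creation and annihilation operators to the three legs.

### B. Derivation

The only term of Eq. (2.6) with inverse momenta can be rewritten using

$$\frac{d_{li}p_ju_l+d_{ji}p_lu_j}{k_i^2}=-\frac{p_ju_l+p_lu_j}{2}+\frac{k_j^2-k_l^2}{2k_i^2}\,\frac{W_{jl}}a,\tag{3.3}$$

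where $W_{jl}=u_j'u_l-u_l'u_j$. By the triangle inequality, the coefficient of $W_{jl}/a$ is at most $r$ in magnitude. In the estimates below we omit the common factor $\prod_i\|u_i\|$.

*The remote past, $t\le t_1$.* Apart from the $W_{jl}$ term, Eqs. (2.12) and (2.13) give

$$|\mathscr V|\le C|\phi|^{-3}|\phi|^{42}.$$

The modes therefore decay faster than the couplings grow, and the time integral is $O(\varepsilon^{-2})$. For the remaining term, $W_{jl}'=(k_l^2-k_j^2)u_ju_l$ implies $|W_{jl}|\le Ck_e\|u_j\|\|u_l\|$ when $t\le t_e$. That term is then $O(r\xi)$, and its integral is $O(r\varepsilon^{1/3})$.

*Subleading terms for $t_1\le t\le0$.* Here Eq. (2.11) gives $f=O(1)$ and

$$|s|\le C\bar s,\qquad \bar s=\frac{\xi^3}{\varepsilon(1+\xi^6)}\ge\frac12 .$$

We separate the part of the vertex that is cubic in $s$, which is the enhanced contribution identified in Ref. [13]:

$$\mathscr V_0=-\frac{\kappa^2s^3}{48}\sum_{\rm cyc}\sin^2\!\psi_i\,u_ip_jp_l .\tag{3.4}$$

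Since $k_i/a\le LH_\Lambda\xi$, the other terms satisfy

$$|\mathscr V-\mathscr V_0|\le C\big(\bar s^2+\bar s\,\xi^2+r\bar s\big)(1+\xi)^3 .\tag{3.5}$$

For $t\le-1$ we have $dt\asymp d\xi/\xi$, and on the unit interval $[-1,0]$ we have $\xi\asymp\varepsilon^{-1/3}$. The three terms in Eq. (3.5) thus integrate to $O(\varepsilon^{-2})$, $O(\varepsilon^{-5/3})$ and $O(r\varepsilon^{-1}|\ln\varepsilon|)$.

*The leading term.* For $\xi\ge\varepsilon^{-1/6}$ we have $|\mathscr V_0|\le Cg\,\xi^{-6}$, which contributes $O(g\varepsilon)$. On the central interval $\rho=O(\varepsilon)$, and hence

$$s=\frac{3H_\Lambda}{\kappa}\sqrt{\frac2{V_0}}\;\frac{\xi^3+O(\varepsilon)}{1+\xi^6}\,[1+O(\varepsilon)],\qquad dt=\frac{d\xi}{H_\Lambda\xi}\,[1+O(\varepsilon)].\tag{3.6}$$

Inserting Eqs. (2.14) and (3.6) in Eq. (3.4), we find

$$6\mathscr V_0\,dt=-\frac{27H_\Lambda^4}{8\kappa}\Big(\frac2{V_0}\Big)^{3/2}\frac{\xi^8\,d\xi}{(1+\xi^6)^3}\sum_{\rm cyc}\sin^2\!\psi_i\,\bar u_i\tilde u_j\tilde u_l+O(g\varepsilon)\frac{\xi^5\,d\xi}{(1+\xi)^{11}}.\tag{3.7}$$

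The first term is the closed form in Eq. (3.2), and the second integrates to $O(g\varepsilon)$. Outside the central interval the closed form itself contributes $O(g\varepsilon)$, because $\int w\,(1+\xi)^3d\xi=O(\varepsilon)$ there. Adding the bounds proves Eq. (3.2).

### C. Remote-contracting de Sitter state

The state of Ref. [12] is specified by Hankel data on a finite surface with $\xi$ of order $\varepsilon$. Appendix B shows that for $k\ge\varepsilon$, and up to a constant phase, such data give

$$\sqrt{2k}\,\big(u_k,\;u_k'/k_e\big)\big|_{t_e}=e^{-ix}(1,-ix)+O(\varepsilon).\tag{3.8}$$

To this accuracy $\bar u=e^{-ix\xi}/\sqrt{2k}$ and $\tilde u=(1+ix\xi)\bar u$. The amplitude accumulated up to the bounce is therefore

$$I=-\frac{g\,[S+O(\Delta)]}{\sqrt{8k_1k_2k_3}},\qquad S=\sum_{\rm cyc}\sin^2\!\psi_i\int_0^\infty d\xi\,w\,(1-ix_j\xi)(1-ix_l\xi)\,e^{ix_t\xi},\tag{3.9}$$

where $x_t=x_1+x_2+x_3$. The potential enters only through $V_0$. For $k_i\ll k_e$, the shape reduces to

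$$S_0=\sum_i\sin^2\psi_i=2+2\cos\psi_1\cos\psi_2\cos\psi_3 .\tag{3.10}$$

It equals $9/4$ for equilateral triangles and vanishes for folded ones.

PSW use the potential (2.9) with $m_\star=3.08\times10^{-6}$, $\phi_B=-1.09$, $\gamma=0.2375$ and $\lambda^2=4\sqrt3\pi\gamma$. For these values,

$$\phi_0=-1.4436,\quad V_0=3.82\times10^{-8},\quad \varepsilon=6.28\times10^{-4},\quad k_e=4.86,\quad g=1.00\times10^8 .\tag{3.11}$$

### D. Evolution after the bounce

For late-time statements we specialize to the potential (2.9). Let the momenta be comparable to a scale $\bar k$ with $c\le\bar k\le Lk_e$. We take the final surface at $a_f=K\bar k/\varepsilon$, with $K$ fixed and large enough that these modes are super-Hubble.

We call a homogeneous, isotropic, pure Gaussian state *moderately excited* if $\sqrt k\,|u_k|+|u_k'|/\sqrt k\le C$ at $t_e$. This includes the state (3.8) and all states related to it by bounded Bogoliubov coefficients. Let $\theta_k$ be the change of $\arg u_k$ between $t_e$ and $t_f$. Appendix C shows that for such states

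$$\int_0^{t_f}|\mathscr V|\,dt\le C\bar k^{1/2}\varepsilon^{-1/3},\qquad \theta_k=-k\tau+O(1),\qquad \tau\equiv\eta_f-\eta_e\asymp\varepsilon^{-2/3}.\tag{3.12}$$

Relative to $g\bar k^{-3/2}$, the post-bounce integral is $O(\varepsilon^2)$. Equation (3.9) therefore also holds on the final surface.

## IV. CORRELATION FUNCTIONS AND PERTURBATIVITY

As in Ref. [12], we restrict every leg to a fixed window $k_{\rm IR}\le k,p,q\le k_{\rm UV}$. In this section $p$ and $q=|\mathbf k-\mathbf p|$ denote internal momenta, and

$$\int_{\mathbf p}\equiv\int\frac{d^3p}{(2\pi)^3}=\frac1{4\pi^2k}\int pq\,dp\,dq .$$

The next order of the curvature spectrum has five contributions [12]. Three come from the conversion $\mathcal R\propto\nu+b_2\nu^2+b_3\nu^3$, and their relative sizes are $O(b_2g)$, $O(b_2^2)$ and $O(b_3)$. We assume that the final surface is in slow roll, so that $b_2$ and $b_3$ are bounded. These three terms then lie within the remainder of Eq. (4.4) below. The other two contain two cubic vertices or one quartic vertex.

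### A. Two cubic vertices

Consider any moderately excited state, with phases chosen so that $\varrho_k\equiv u_k(t_e)>0$. The Wronskian condition gives $\varrho_k\asymp1$. On a fixed window, both $\bar u$ and $\tilde u$ equal $\varrho_k+O(\varepsilon^{1/3}(1+\xi))$. We introduce the quadratures

$$X_{\mathbf k}=\hat a_{\mathbf k}+\hat a^\dagger_{-\mathbf k},\qquad P_{\mathbf k}=i(\hat a_{\mathbf k}-\hat a^\dagger_{-\mathbf k}).$$

By Eqs. (3.2) and (3.12), the interaction is $H_I^{(3)}dt=w\,d\xi\;\hat Q$ plus a remainder, where

$$\hat Q=-\frac g6\int_{\mathbf k_1}\int_{\mathbf k_2}S_0\,\varrho_1\varrho_2\varrho_3\,X_{\mathbf k_1}X_{\mathbf k_2}X_{-\mathbf k_1-\mathbf k_2}.\tag{4.1}$$

The kernels of the remainder have absolute time integrals $O(g\varepsilon^{1/3})$. The second-order correlator is bilinear in the kernels and has a compact momentum domain, so dropping the remainder causes an error $O(g^2\varepsilon^{1/3})$. Tadpoles carry zero momentum and are excluded by the window.

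The leading interaction commutes with itself at different times, so its evolution operator is $e^{-i\hat Q}$. This operator leaves $X_{\mathbf k}$ unchanged and gives

$$e^{i\hat Q}P_{\mathbf k}e^{-i\hat Q}=P_{\mathbf k}-g\varrho_k\int_{\mathbf p}S_0\,\varrho_p\varrho_q\,X_{\mathbf p}X_{\mathbf k-\mathbf p}.\tag{4.2}$$

We define

$$n_k\equiv\frac12\int_{\mathbf p}|I(k,p,q)|^2=\frac{g^2\varrho_k^2}{2}\int_{\mathbf p}S_0^2\,\varrho_p^2\varrho_q^2+O(g^2\varepsilon^{1/3}).\tag{4.3}$$

The free field on the final surface is $|u_k|(X_{\mathbf k}\cos\theta_k+P_{\mathbf k}\sin\theta_k)$. Applying Wick's theorem to Eq. (4.2), we obtain

$$\frac{\Delta\mathcal P_{\mathcal R}}{\mathcal P_{\mathcal R}^{(0)}}\bigg|_{H_3^2}=4n_k\sin^2\theta_k+O(g^2\varepsilon^{1/3}).\tag{4.4}$$

Thus $n_k\asymp m_\star^{-6}$ for every moderately excited state prepared in the remote past.

### B. Independence of the quartic Hamiltonian

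We now add an arbitrary Hermitian, translation- and rotation-invariant interaction of the next order. It may contain any quartic sector and any quadratic counterterm. We expand the interaction-picture state as $|0\rangle+|\Psi_1\rangle+|\Psi_2\rangle$, where

$$|\Psi_1\rangle=-\frac i6\int_{\mathbf k_1}\int_{\mathbf k_2}I\;\hat a^\dagger_{\mathbf k_1}\hat a^\dagger_{\mathbf k_2}\hat a^\dagger_{-\mathbf k_1-\mathbf k_2}|0\rangle .$$

The new interaction enters only $|\Psi_2\rangle$. Because $\hat a_{\mathbf k}|0\rangle=0$, the second-order occupation number is determined by $|\Psi_1\rangle$ alone, and it equals $n_k$. Writing $\langle\hat a_{\mathbf k}\hat a_{\mathbf k'}\rangle=(2\pi)^3\delta^{(3)}(\mathbf k+\mathbf k')\,c_k$, we have at this order the identity

$$\frac{\Delta\langle\nu\nu\rangle_k}{|u_k|^2}=2n_k+2\,{\rm Re}\big(c_ke^{2i\theta_k}\big).\tag{4.5}$$

Only $c_k$ depends on the quartic Hamiltonian. The uniform average over the phase $\theta_k$ is therefore $2n_k$ for every completion of the theory. Equivalently, of the two quadratures at phases $\theta_k$ and $\theta_k+\pi/2$, at least one receives a relative correction of $2n_k$ or more. Cubic couplings to tensor modes would add orthogonal components to $|\Psi_1\rangle$ and could only increase the occupation number.

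The effect also cannot be hidden from the field quadrature by a slowly varying $c_k$. Suppose that $c_k$ and $\theta_k$ are continuous and that Eq. (4.5) stays below $2n_k$ throughout an interval $[k_a,k_b]$. Then $c_ke^{2i\theta_k}$ remains in the left half-plane. By Eq. (3.12), $\arg c_k$ must advance by $2(k_b-k_a)\tau+O(1)$, which diverges as $\varepsilon\to0$. The contracting phase lasts only a conformal time $O(1)$, so its mode functions do not supply such a phase.

### C. Magnitude and momentum-window dependence

For the remote de Sitter state, Eq. (3.9) gives

$$n_k=\frac{g^2}{64\pi^2k^2}\int dp\,dq\,\big[|S|^2+O(\Delta)\big].\tag{4.6}$$

On a fixed window $S\to S_0$. The triangles with $p\ge\sqrt2k$ and $\sqrt{p^2-k^2}\le q\le p$ are not obtuse, so they have $S_0\ge2$. Their range of $q$ has length at least $k^2/2p$. Including the region with $p$ and $q$ interchanged, we find at leading order

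$$n_k\ge\frac{g^2}{16\pi^2}\ln\frac{k_{\rm UV}}{\sqrt2\,k}.\tag{4.7}$$

The most thoroughly validated calculation of Ref. [12] has $k=0.3$, $k_{\rm IR}=0.05$ and $k_{\rm UV}=1.05$, and gives $\Xi\simeq3.45\times10^{-4}$. On the same window, Eq. (4.7) gives $2n_k\gtrsim1.1\times10^{14}$.

The window can be removed from the leading pre-bounce contribution. We evaluate $n_k$ at the bounce, with $k$ fixed, $k_{\rm UV}=Lk_e$, and any $k_{\rm IR}$ between $\varepsilon$ and $k$. Taking first $\varepsilon\to0$ and then $L\to\infty$, we obtain (Appendix D)

$$\frac{k\,n_k}{g^2k_e}\longrightarrow\frac{11869}{19440\,\pi^2}.\tag{4.8}$$

For the parameters (3.11), this is $n_k\simeq3.0\times10^{15}/k$. The integral is dominated by internal momenta of order $k_e$, so its large value does not come from either edge of the window.

### D. A stronger form of the ABS criterion

The breakdown can also be established without the expansion in $\varepsilon$. In the notation of Ref. [12], with $z_s=a\dot\phi/H$ and conversion coefficient $C_{\mathcal R}$,

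$$\delta_B=-\frac{2C_{\mathcal R}I_B}{z_s|u_k|^2},\qquad \delta_W=\frac{2C_{\mathcal R}^2I_W}{z_s^2|u_k|^2},\qquad I_B=\int_{\mathbf p}B_\nu,\qquad I_W=\int_{\mathbf p}|u_p|^2|u_q|^2 .\tag{4.9}$$

Let $\mathcal O_{\mathbf k}=\int_{\mathbf p}\nu_{\mathbf p}\nu_{\mathbf k-\mathbf p}$ on the window. In any homogeneous state, we write the exact spectra as

$$\langle\nu\nu\rangle_k=K_2|u_k|^2,\qquad \langle\nu\mathcal O\rangle_k=K_3I_B,\qquad \langle\mathcal O\mathcal O\rangle_k=2K_4I_W .$$

Perturbation theory predicts $K_2,K_3,K_4\simeq1$. The Cauchy–Schwarz inequality $|\langle\nu\mathcal O\rangle|^2\le\langle\nu\nu\rangle\langle\mathcal O\mathcal O\rangle$ gives

$$\frac{K_2K_4}{|K_3|^2}\ge\frac{\delta_B^2}{4\delta_W}.\tag{4.10}$$

The relevant threshold for $|\delta_B|$ is therefore $2\sqrt{\delta_W}$, which lies far below unity.

For the remote state, PSW report $\delta_B\simeq3.4485\times10^{-4}$ and $\delta_W\simeq9.5469\times10^{-10}$ (Ref. [12], Appendix C). The right-hand side of Eq. (4.10) is then $31$, so at least one of $K_2$, $K_4$ and $1/|K_3|$ exceeds $2.3$. No quantum state has all three correlators close to those leading-order values.

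Inserting the weight ${\rm sgn}\,B_\nu$ in $\mathcal O_{\mathbf k}$ gives the same inequality for the absolute-integrand diagnostic. For the bounce-defined state, PSW find values of that diagnostic up to $5.7\times10^{-6}$, with $\delta_W\sim10^{-11}$. These are of the same order as $2\sqrt{\delta_W}$, so they do not establish a parametric margin of perturbativity for that state either.

### E. Dependence on the regularization

The enhancement comes from the factor $1/\rho$ in Eq. (2.3). At quadratic order, the regularization of the inverse background momentum is known to be ambiguous [7,8]. We use this freedom in the cubic coefficients only, replacing $\Omega_{\rm I}^2$ in their denominators by the standard LQC expression $a^6\sin^2(\lambda b)/\lambda^2$.

In Eqs. (2.5) and (2.6), this replaces $1/\rho$ by $1/(4\rho_cY)$. The classical limit $Y\to0$ and the linear theory are unchanged. On the contracting branch the new factor is at most $1/(2\rho_c)$, and every term of the vertex contains $\dot\phi$ or a derivative of $V$. On a fixed window we therefore have

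$$|\mathscr V|\le C(a^{-3}+\varepsilon^2)\prod_i(|u_i|+|\dot u_i|).\tag{4.11}$$

For a moderately excited state, the modes are bounded on $[t_1,t_e]$ by Eq. (2.13) and on $[t_e,0]$ by Appendix C. Before $t_1$ they are $O(|\phi|^{14})$. Since $|t_1|=O(|\ln\varepsilon|)$, Eq. (2.12) gives $\int_{-\infty}^0|\mathscr V|\,dt\le C$.

The occupation number at the bounce is then $O(1)$ instead of $O(\varepsilon^{-6})$. This removes the parametric enhancement, although it does not prove that the remaining correction is small.

## V. PRIMORDIAL NON-GAUSSIANITY

### A. Late-time bispectrum

For the remote de Sitter state and comparable momenta, Eqs. (2.7), (3.9) and (3.12) give

$$B_\nu=-\frac{2g\,|u_1u_2u_3|}{\sqrt{8k_1k_2k_3}}\Big\{{\rm Im}\big[S\,e^{i(\theta_1+\theta_2+\theta_3-x_t)}\big]+O(\varepsilon)\Big\}.\tag{5.1}$$

This expresses the tree-level bispectrum through the linear modes on the final surface. It replaces the 148-node interpolation that Ref. [12] uses for this state. The phase is $-k_t\tau+O(1)$, with $k_t=k_1+k_2+k_3$, so the mean period is $\Delta k_t=2\pi/\tau$.

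With the convention $f^{\rm eq}_{\rm NL}=-\frac5{18}B_{\mathcal R}/(2\pi^2\mathcal P^{(0)}_{\mathcal R}/k^3)^2$, the equilateral oscillation has amplitude

$$F_{\rm eq}=\frac{5g|S|}{36\pi\sqrt{\mathcal P^{(0)}_{\mathcal R}}}=\frac{5g}{16\pi\sqrt{\mathcal P^{(0)}_{\mathcal R}}}\Big[1+\frac{m_1^2+m_2}{2}\,x^2+O(x^4)\Big].\tag{5.2}$$

Here $m_n=\int w\,\xi^n\,d\xi=(1-n^2/9)/\cos(\pi n/6)$, so the coefficient of $x^2$ is $1.08$.

### B. Comparison with the published numerical results

The following comparisons involve no fitted parameter. They are consistency checks and play no role in the derivations.

On the slow drift near $\phi_0$, Eq. (2.4) becomes $M\simeq V_{,\phi\phi}+2V_{,\phi}^2/V-2\kappa V/3$. With the values (3.11), this gives $M/H_\Lambda^2=4.085\times10^{-5}$. PSW quote $\epsilon_\Lambda=4.0851\times10^{-5}$ for the same quantity.

To estimate $\tau$, we approximate the expanding branch by general relativity with the constant plateau potential. Then

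$$\tau\simeq\frac{\mathrm B(\frac13,\frac16)}{6a_IH_I},\qquad H_I=\frac{m_\star}2,\qquad a_I^6=\frac{\kappa\rho_c}{3H_I^2},$$

where $\mathrm B$ is the beta function. The resulting period is $5.8\times10^{-4}$, against the measured $5.7\times10^{-4}$.

For the amplitude we use the slow-roll spectrum $\mathcal P^{(0)}_{\mathcal R}\simeq m_\star^2N^2/3\pi\simeq2.03\times10^{-8}$. Here $N\simeq1/(2C_{\mathcal R})+\ln(a_fH_f/k)\simeq142$ follows from the late-time data of Ref. [12]. Their bounce scale is $k_B\simeq1.60$.

| $k/k_B$ | $F_{\rm eq}/\sqrt2$ from Eq. (5.2) | Root-mean-square $f^{\rm eq}_{\rm NL}$ from Ref. [12] |
|---|---|---|
| 0.30 | $4.99\times10^{10}$ | $4.91\times10^{10}$ |
| 1.00 | $5.51\times10^{10}$ | $5.41\times10^{10}$ |
| 1.67 | $6.54\times10^{10}$ | $6.38\times10^{10}$ |

The last published entry is their fitted amplitude at $k_t=8$ divided by $\sqrt2$. The agreement is within 3%. We omit their point at $0.1k_B$, where the bounce strongly modifies the linear spectrum, and those at $k\ge3k_B$, where the expansion in $x$ is insufficient.

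## VI. DISCUSSION AND CONCLUSIONS

We have evaluated the cubic dynamics of the contracting phase of hybrid mLQC-I in the limit of a light inflaton. The in-in integral has an infinite-past limit. It is dominated by the short epoch in which kinetic and potential energy are comparable, and the resulting closed form accounts for the amplitude and period found numerically in Ref. [12].

The same epoch makes the next-order correction to the power spectrum grow as $m_\star^{-6}$. No quartic Hamiltonian changes its phase average. The cancellation left open in Ref. [13] therefore cannot restore the correlation-function expansion. The conclusion holds for every moderately excited Gaussian state prepared in the remote past. The diagnostic $\Xi$ misses the effect because it is linear in an oscillating amplitude and carries small conversion factors, whereas $n_k$ integrates the squared modulus of that amplitude.

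The value $10^{14}$ measures the failure of the expansion and is not a prediction for the true spectrum. Our estimates are asymptotic in $\varepsilon$, and we have not evaluated their constants. The test of Sec. IV D does not depend on those constants. The oscillating term $c_k$ in Eq. (4.5) requires the quartic theory.

Two possibilities remain for a perturbative treatment. One may start at the bounce, or change the cubic regularization as in Sec. IV E. In either case, Eqs. (4.5) and (4.10) provide necessary tests that use only tree-level data.

## APPENDIX A: BACKGROUND ESTIMATES

For $V=0$ we have $\rho=\rho_ca^{-6}$, and Eqs. (2.1) and (2.2) give

$$\phi_B-\phi_0=\frac{\gamma\sqrt{2\rho_c}}{3H_\Lambda}\int_{1/2}^1\frac{dY}{Y\sqrt{(1-Y)(1+\gamma^2-Y)}}.\tag{A.1}$$

Evaluating the integral yields Eq. (2.8).

The Hamiltonian flow is regular at the bounce. On $[-1,0]$ the solution therefore differs from the massless one by $O(\varepsilon^2)$. Since $\dot\rho=-3H\dot\phi^2$, the density decreases into the past. For $t\le-1$, $H$ is thus a smooth function of $\rho$ with $|H|\asymp1$.

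While $\phi$ remains in a fixed bounded interval, integration of $d(a^3\dot\phi)/dt=-a^3V_{,\phi}$ gives

$$\dot\phi=\sqrt{2\rho_c}\,a^{-3}+O(\varepsilon^2).\tag{A.2}$$

Hence $d\phi/d\ln a$ differs from its massless value by $O(\varepsilon^2)$ for $t\le-1$. On $[t_1,0]$ this implies $\phi=\phi_0+O(a^{-3}+\varepsilon^2|\ln\varepsilon|)$, so $\phi$ does remain bounded. Equation (2.11) follows on using $2\varepsilon a^{-3}\le a^{-6}+\varepsilon^2$.

For earlier times, let $T=t_1-t$ and $\omega=\dot\phi/\phi$. Then

$$\frac{d\omega}{dT}=-3|H|\omega+\frac{V_{,\phi}}{\phi}+\omega^2,\qquad \omega|_{T=0}=O(\varepsilon^2).\tag{A.3}$$

The function $\bar\omega(\phi)=V_{,\phi}/(3H_\Lambda\phi)$ is smooth and satisfies $\bar\omega\asymp\varepsilon^2$. As long as $|\omega|\le C\varepsilon^2$ and $|\phi|\le2|\phi_0|$, we have

$$\frac{d}{dT}(\omega-\bar\omega)=-3H_\Lambda(\omega-\bar\omega)+O(\varepsilon^4),$$

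and therefore

$$\omega=\bar\omega+O(\varepsilon^2e^{-3H_\Lambda T}+\varepsilon^4).\tag{A.4}$$

Together with $d\ln|\phi|/dT=-\omega$, this preserves both conditions for all $T$ and gives the first part of Eq. (2.12). The second part follows from $\rho\asymp\varepsilon^2\phi^2$ and $|\dot\phi|+|V_{,\phi}|\le C\varepsilon^2|\phi|$.

We record three consequences. For all $t\le0$,

$$|M|\le C\Big[\varepsilon^2(1+\xi^6)+\frac{\varepsilon\,\xi^3}{1+\xi^6}\Big].\tag{A.5}$$

Next, $k_e\eta\asymp\xi$ for all $t\le0$, and $k_e\eta=\xi[1+O(\rho)]$ for $t\le-1$. Finally, near the minimum $V_{,\phi\phi}\simeq3H_\Lambda\omega$ and $2\kappa sV_{,\phi}=6h\omega\,\phi V_{,\phi}/\rho\simeq12H_\Lambda\omega$. Keeping the errors from Eq. (A.4) and from the Taylor expansion of $U$, we find for $t\le t_1$

$$M=15H_\Lambda\omega+O\big(\varepsilon^2|\phi|+\varepsilon^2e^{-3H_\Lambda T}+\varepsilon^4\big).\tag{A.6}$$

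## APPENDIX B: MODE ESTIMATES ON THE CONTRACTING BRANCH

### 1. The interval $t_1\le t\le0$

Let $u^0$ solve $u''+k^2u=0$ with the same data as $u$ at $\eta_e$. Then

$$u(\eta)=u^0(\eta)-\int_{\eta_e}^\eta d\bar\eta\,\frac{\sin k(\eta-\bar\eta)}{k}\,(a^2Mu)(\bar\eta).\tag{B.1}$$

The kernel is bounded by $\max(\eta,\bar\eta)$, and its $\eta$ derivative is bounded by one. We apply Gronwall's inequality to $|u|$ for $\eta\le\eta_e$ and to $|u|/\eta$ for $\eta\ge\eta_e$. In both cases the exponent is at most

$$\int\eta\,a^2|M|\,d\eta\le C\int|M|\,dt .$$

By Eq. (A.5), this is $O(1)$ on $[t_1,0]$, which proves the first line of Eq. (2.13). On the central interval it is $O(\varepsilon)$, so there

$$|u-u^0|+|\dot u-\dot u^0|\le C\varepsilon(1+\xi)\|u\|.$$

The function $u^0$ equals $\bar u$ evaluated at $1+k_e(\eta-\eta_e)=\xi+O(\varepsilon(1+\xi))$. The first two derivatives of $\bar u$ are $O(\|u\|)$. Since $\dot u=H_\Lambda\xi u'/k_e$ and $h=H_\Lambda+O(\varepsilon)$ on this interval, Eq. (2.14) follows.

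### 2. The infinite past

In the time $T$, the mode equation is $u_{TT}+|H|u_T+\mu u=0$, with $\mu=k^2/a^2+M=O(\varepsilon^{2/3})$. We set

$$Z=u_T/H_\Lambda,\qquad A=u+Z,\qquad E^2=|A|^2+|Z|^2 .$$

Direct differentiation gives

$$\frac12\frac{dE^2}{dT}=-\frac{\mu}{H_\Lambda}E^2-\Big(|H|-\frac{2\mu}{H_\Lambda}\Big)|Z|^2+(H_\Lambda-|H|)\,{\rm Re}(A^*Z).\tag{B.2}$$

Here $H_\Lambda-|H|=O(\varepsilon^2)$ and $\mu\ge M$. Completing the square in $|Z|$, we obtain

$$\frac{d\ln E}{dT}\le-\frac M{H_\Lambda}+C\varepsilon^4 .$$

Equation (A.6) and the bound $\int\varepsilon^2|\phi|\,dT\le C$ then imply $E\le C\|u\|\,|\phi|^{15}e^{C\varepsilon^4T}$. By Eq. (2.12), one power of $|\phi|$ absorbs the exponential when $\varepsilon$ is small. This proves the second line of Eq. (2.13).

### 3. Hankel initial data

Up to a constant phase, the Hankel mode multiplied by $\sqrt{2k}$ is the solution of $u''+(k^2+\epsilon_\Lambda/\eta^2)u=0$ that tends to $e^{-ik\eta}$ at large $k\eta$. Here $\epsilon_\Lambda=O(\varepsilon^2)$. Its Volterra equation from $\eta=\infty$ has a kernel bounded by $|\epsilon_\Lambda|\min(\bar\eta,1/k)/\bar\eta^2$. The solution thus differs from the plane wave by $O(\varepsilon^2(1+|\ln k\eta|))$, and its derivative differs by $O(\varepsilon^2/\eta)$.

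On a surface with $c\varepsilon\le\xi\le1$, and for $k\ge\varepsilon$, these errors are $O(\varepsilon)$ and $O(\varepsilon k_e)$. Between that surface and $t_e$, Eq. (A.5) gives $\eta_e\int a^2|M|\,d\eta=O(\varepsilon)$. The errors therefore keep the same order, which proves Eq. (3.8).

## APPENDIX C: ESTIMATES ON THE EXPANDING BRANCH

For $Y\le1/2$ we have $h\asymp\sqrt\rho$, and $H\asymp\sqrt\rho$ once $t\ge1$. While $\phi\ge\phi_B$, the potential (2.9) and its first three derivatives are $O(\varepsilon^2)$. The equation $d\rho/d\ln a=-6(\rho-V)$ then gives

$$\rho_ca^{-6}\le\rho\le\rho_ca^{-6}+C\varepsilon^2 .$$

The momentum $a^3\dot\phi$ changes by at most $C\varepsilon^2a^6$. It thus stays positive and of order one until $a^3=\delta/\varepsilon$, for a small fixed $\delta$. By then the field has reached a value $\phi_1\ge c|\ln\varepsilon|$.

Afterwards, as long as $\phi\ge\phi_1/2$, we have $V\ge c\varepsilon^2$ and $|V_{,\phi}|\le C\varepsilon^{2+c}$. The Klein–Gordon equation gives $d\phi/d\ln a\ge-C\varepsilon^c$. The field therefore stays above $\phi_1/2$ during the remaining $O(|\ln\varepsilon|)$ e-folds. For $0\le t\le t_f$ we conclude that

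$$\sqrt\rho\asymp a^{-3}+\varepsilon\le C\bar k/a,\qquad s=O(1),\qquad f=O(\sqrt\rho),\qquad M,\mathcal A=O(\rho).\tag{C.1}$$

Combining this with Eq. (A.5) gives $\int_{\eta_e}^{\eta_f}a^2|M|\,d\eta\le C\bar k$. By variation of constants, we write $u=(\alpha e^{-ik\eta}+\beta e^{ik\eta})/\sqrt{2k}$, with

$$|\alpha|^2-|\beta|^2=1,\qquad |\alpha'|,\,|\beta'|\le\frac{a^2|M|}{2k}\big(|\alpha|+|\beta|\big).\tag{C.2}$$

For a moderately excited state, $\alpha$ and $\beta$ remain bounded and $\arg\alpha$ changes by $O(1)$. Because $|\beta|<|\alpha|$, the phase of $u$ differs from $\arg\alpha-k\eta$ by less than $\pi/2$. Hence $\theta_k=-k\tau+O(1)$.

The same bounds give $|u_i|\le C\bar k^{-1/2}$ and $|p_i|,|y_i|\le C\bar k^{1/2}/a$ after the bounce, so that $|\mathscr V|\le C\bar k^{1/2}/a^2$. Finally,

$$\int_0^{t_f}\frac{dt}{a^2}\asymp\int\frac{d\ln a}{a^{-1}+\varepsilon a^2}\asymp\varepsilon^{-1/3},\qquad \tau\asymp\int\frac{d\ln a}{a^{-2}+\varepsilon a}\asymp\varepsilon^{-2/3},\tag{C.3}$$

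which completes the proof of Eq. (3.12).

## APPENDIX D: THE LARGE-WINDOW INTEGRAL

In Eq. (4.6) we set $p=xk_e$ and $q=p+k\zeta$, with $|\zeta|\le1$. As $k/k_e\to0$, the angle opposite $k$ vanishes and the other two have $\sin^2\psi\to1-\zeta^2$. Thus $S\to2(1-\zeta^2)\,j(x)$, where an integration by parts gives

$$j(x)=\int_0^\infty w\,(1-ix\xi)\,e^{2ix\xi}\,d\xi=\int_0^\infty w\,\Big(\frac{11}2-9\chi\Big)e^{2ix\xi}\,d\xi,\qquad \chi=\frac{\xi^6}{1+\xi^6}.\tag{D.1}$$

On the window, $S$ is bounded and $\Delta\to0$ uniformly. Dominated convergence and $\int_{-1}^14(1-\zeta^2)^2d\zeta=64/15$ yield

$$\frac{k\,n_k}{g^2k_e}\longrightarrow\frac1{15\pi^2}\int_0^L|j|^2\,dx .\tag{D.2}$$

We have

$$\int_0^\infty w^2\,d\xi=\frac{384}{\pi^2}\,\mathrm B\Big(\frac{17}6,\frac{19}6\Big)=\frac{1001}{243\pi}.$$

Under the normalized weight $w^2d\xi$, the variable $\chi$ follows a beta distribution with parameters $17/6$ and $19/6$. The mean of $(11/2-9\chi)^2$ is then $249/56$. Plancherel's theorem gives

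$$\int_0^\infty|j|^2\,dx=\frac\pi2\cdot\frac{249}{56}\cdot\frac{1001}{243\pi}=\frac{11869}{1296},\tag{D.3}$$

and Eq. (4.8) follows.
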